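# Two binary trees that cannot be glued: a pigeonhole proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alecu, Lozin, Quiroz, Rabinovich, Razgon and Zamaraev proved that there are pairs of $n$-vertex trees all of whose unions on a common $n$-vertex set have arbitrarily large treewidth. We give a short, self-contained proof in which one application of the pigeonhole principle replaces their number-theoretic argument. The proof also gives more. Both trees are binary, and the treewidth is $\Omega(\log n)$, which is the optimal order.

## 1. Introduction

A *gluing* of two $n$-vertex graphs is the union of copies of them placed on the same $n$ vertices. A rooted tree is *binary* (*ternary*) if every vertex has at most two (three) children. An edge *leaves* a vertex set $U$ if exactly one of its ends is in $U$. Logarithms are to base 2.

### What was known

The following is the main theorem of [1]. Result numbers refer to the arXiv version of that paper.

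**Theorem A** (Alecu et al. [1, Theorem 1]). *For every $c>0$ there are an integer $n$ and two $n$-vertex trees all of whose gluings have treewidth at least $c$.*

Their trees are the balanced binary and balanced ternary trees on $n$ vertices, for any sufficiently large $n$. They also prove the statement for clique-width.

Their proof takes a balanced cut $(U,\overline U)$ with few edges and finds a long run of levels that the cut avoids in both trees. It estimates separately the contributions to $|U|/n$ from above and below this run. The estimates contradict a lower bound on the distance between dyadic and triadic rationals. Two cited results then lead from cuts to clique-width and from clique-width to treewidth. The required $n$ is doubly exponential in the size of the cut, so the bound on cuts is $\Omega(\log\log n)$.

I know of no other proof of Theorem A and of no better bound. The later paper [2] addresses the questions of [1] about planar gluings.

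### What is new

**Theorem 1.** *For every integer $c\ge1$ and every sufficiently large $n$, there are two $n$-vertex binary trees all of whose gluings have treewidth at least $c$. It suffices that $n\ge 2^{300c}$.*

A binary tree is also ternary, so this contains Theorem A in its binary–ternary form.

The idea is to compare one balanced binary tree with a forest of $p$ balanced binary trees, and to use a *small* set $U$ instead of a balanced cut. If few edges leave $U$, the tree forces $|U|\approx\alpha n$ and the forest forces $|U|\approx\beta n/p$. Here $\alpha$ and $\beta$ come from a short list that does not depend on $p$. Hence $p\approx\beta/\alpha$, and we simply choose a $p$ that is close to no such quotient.

Section 2 is the entire proof of the first sentence of Theorem 1, and hence of Theorem A. It uses no outside results. It needs no coprimality, no run of avoided levels, no splitting of the cut by levels, and no clique-width.

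The other sections are supplements. Section 3 checks the explicit threshold, shows that the logarithmic order is optimal, and treats clique-width. Section 4 recovers the result for the particular pair of trees in [1].

### Credits

From [1] I keep the use of balanced trees and the expression of $|U|$ as a signed sum of subtree sizes. The latter is identity (2) below, proved here by telescoping. Counting the possible sizes of sets with small boundary in a tree is a known technique in isoperimetry; see Bharadwaj and Chandran [3]. Lemma 2 is a form of the standard separator lemma for treewidth; compare [5].

## 2. The proof

**Lemma 2.** *Let $G$ be an $n$-vertex graph of treewidth less than $c$, and let $m$ be an integer with $1\le m\le n$. Then there are a vertex set $U$ with $m\le |U|<2m$ and a set of at most $c$ vertices that meets every edge leaving $U$.*

*Proof.* Root a tree decomposition whose bags $X_t$ have size at most $c$. Let $V_t$ be the union of the bags at or below the node $t$, and choose a lowest $t$ with $|V_t|\ge m$. Then $V_t$ is the union of the following *pieces*, each of size at most $m$: the single vertices of $X_t$, and the sets $V_s$ for the children $s$ of $t$.

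Every edge leaving a piece meets $X_t$. Indeed, a vertex of $V_s\setminus X_t$ occurs only in bags at or below $s$, so all its neighbours lie in $V_s$. Form $U$ by adding pieces one at a time until their union has at least $m$ vertices. ∎

**The forests.** The *balanced binary tree* on $s\ge1$ vertices consists of a root whose two subtrees are the balanced binary trees on $\lfloor (s-1)/2\rfloor$ and $\lceil (s-1)/2\rceil$ vertices. Empty subtrees are omitted. For $1\le p\le n$, let $F_p$ be the $n$-vertex forest consisting of $p$ balanced binary trees, each with $\lfloor n/p\rfloor$ or $\lceil n/p\rceil$ vertices.

Let $n_v$ be the number of descendants of $v$, including $v$. If $w$ is a child of $v$, then $n_v/2-1\le n_w\le n_v/2$. So a vertex $v$ at depth $i$ in $F_p$ has $i\le\log n$ and

$$\left|\,n_v-2^{-i}\,\frac np\,\right|\le 2. \tag{1}$$

Indeed, the error is less than 1 at a root, and by induction it is at most $2/2+1$ at a child.

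Given an integer $k\ge1$, let $D$ be the set of all sums of $2k$ terms, repetitions allowed, from

$$\{0\}\cup\{\pm2^{-i}: i=0,1,\dots,\lfloor\log n\rfloor\}.$$

The set $D$ does not depend on $p$, and $|D|\le(2\log n+3)^{2k}$.

**Lemma 3.** *Let $U\subseteq V(F_p)$ with $|U|<\lfloor n/p\rfloor$. If at most $k$ edges of $F_p$ leave $U$, then $|U|$ is within $4k$ of $\alpha n/p$ for some $\alpha\in D$.*

*Proof.* Put $\varepsilon_v=\mathbf 1_U(v)-\mathbf 1_U(\text{parent of }v)\in\{0,\pm1\}$, where the second term is $0$ if $v$ is a root. The sum of $\varepsilon_v$ along the path from a root down to a vertex $x$ telescopes to $\mathbf 1_U(x)$. Summing over all $x$ gives

$$|U|=\sum_v\varepsilon_v\,n_v. \tag{2}$$

The nonzero terms correspond to the edges leaving $U$ and to the roots in $U$. The set $U$ is too small to contain a whole component, so every component whose root is in $U$ has an edge leaving $U$. Hence at most $2k$ terms are nonzero. Apply (1) to each of them. ∎

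**Proof of Theorem 1 for large $n$.** Let $k=3c$. Since $|D|$ is bounded by a polynomial in $\log n$, every sufficiently large $n$ satisfies

$$n\ge 42k\,|D|^4. \tag{3}$$

There are fewer than $|D|^2$ quotients $\beta/\alpha$ with $\alpha,\beta\in D$ and $\alpha\ne0$. Each is at distance less than $1/2$ from at most one integer. So we can choose an integer $p$ with $1\le p\le|D|^2$ such that

$$|p-\beta/\alpha|\ge\tfrac12\qquad\text{for all }\alpha,\beta\in D\text{ with }\alpha\neq0. \tag{4}$$

Our first tree is $F_1$. Our second is obtained from $F_p$ by making the root of each component after the first a child of a leaf of the preceding component. Both trees are binary.

Suppose that a gluing $G$ of these trees has treewidth less than $c$. Regard $F_1$ and $F_p$ as spanning subgraphs of $G$. Let $m=21kp$, so that $2m\le n/p$ by (3). Lemma 2 gives a set $U$ with

$$21kp\le|U|<2m\le\lfloor n/p\rfloor.$$

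Both forests have maximum degree at most 3, so at most $3c=k$ edges of each leave $U$. By Lemma 3, applied to $F_1$ and to $F_p$, there are $\alpha,\beta\in D$ such that $\alpha n$ and $\beta n/p$ are both within $4k$ of $|U|$. In particular $\alpha n\ge21kp-4k\ge17kp$. Therefore

$$\left|p-\frac\beta\alpha\right|=\frac{p}{\alpha n}\left|\alpha n-\frac{\beta n}{p}\right|\le\frac{p\cdot 8k}{17kp}<\frac12,$$

contradicting (4). ∎

This completes the proof of Theorem A.

## 3. What else the proof gives

### 3.1 The explicit threshold

We check that (3) holds whenever $n\ge2^{100k}$. With $k=3c$, this proves the last sentence of Theorem 1.

Write $\log n=tk$ with $t\ge100$. A sum depends only on the multiset of its terms. Using $\binom ab\le(ea/b)^b$, we get

$$|D|\le\binom{2\lfloor\log n\rfloor+2+2k}{2k}\le\left(\frac{e\cdot3tk}{2k}\right)^{2k}\le(5t)^{2k}.$$

We also have $42(5t)^8\le2^t$. Indeed, at $t=100$ the left side is less than $2^{78}$, and $2^t/t^8$ is increasing for $t\ge12$. Hence

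$$42k\,|D|^4\le\bigl(42(5t)^8\bigr)^k\le2^{tk}=n.$$

### 3.2 The logarithmic order is optimal

Any two $n$-vertex trees have a gluing of treewidth at most $2\log n$. This comes from the well-known logarithmic bound on the pathwidth of trees together with [1, Lemma 4]. Here is the argument in full.

Order the vertices of a tree as follows. Start with a centroid, that is, a vertex whose removal leaves components of order at most $n/2$. Then list these components one after another, each ordered recursively. An initial segment splits at most one component. So by induction it contains at most $\log n$ vertices that have a neighbour outside it.

Glue the two trees along such orderings. Let the $j$th bag consist of the $j$th vertex and all earlier vertices that have a neighbour in position $j$ or later. These bags form a path decomposition of width at most $2\log n$.

Together with Theorem 1, this gives

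$$\left\lfloor\frac{\log n}{300}\right\rfloor\ \le\ \max_{T_1,T_2}\ \min_{G}\ \operatorname{tw}(G)\ \le\ 2\log n,$$

where $T_1,T_2$ range over $n$-vertex trees and $G$ ranges over their gluings.

### 3.3 Clique-width

A graph has *clique-width* at most $c$ if it can be built from single vertices labelled from $\{1,\dots,c\}$ by three operations: taking a disjoint union, changing every label $i$ to $j$, and adding all edges between two distinct label classes. The following replacement for Lemma 2 is the argument of [4] and [1, Lemmas 12 and 13], applied at an arbitrary scale $m$.

**Lemma 4.** *Let $G$ be an $n$-vertex graph of clique-width at most $c$ and maximum degree at most $\Delta$. For every integer $m$ with $1\le m\le n$, there is a set $U$ with $m\le|U|<2m$ that at most $\Delta^2c$ edges leave.*

*Proof.* In an expression building $G$, take a minimal subexpression with at least $m$ vertices, and let $U$ be its vertex set. This subexpression is a single vertex or a disjoint union of two graphs with fewer than $m$ vertices each. So $|U|<2m$.

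Vertices of $U$ that have the same label at this stage are treated alike by all later operations. They therefore have the same neighbours outside $U$. Thus a label class with an outside neighbour has at most $\Delta$ vertices, and it accounts for at most $\Delta^2$ edges leaving $U$. ∎

Section 2 used treewidth only to find a set $U$ with $m\le|U|<2m$ that at most $k$ edges of each forest leave. A gluing of two binary trees has maximum degree at most 6. So the same proof, with Lemma 4 and $k=36c$, gives the following.

**Corollary 5.** *For all integers $c\ge1$ and $n\ge2^{3600c}$, there are two $n$-vertex binary trees all of whose gluings have clique-width greater than $c$.*

## 4. The original pair of trees

Our second tree depends on a number $p$ chosen by pigeonhole. The result for the explicit pair in [1] also follows quickly from (2), by compactness, though without a quantitative bound.

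We need only one property of the balanced $b$-ary tree of [1]: the $b$ subtrees below any vertex, counting empty ones, differ in order by at most one. Thus $|n_w-n_v/b|\le1$ whenever $w$ is a child of $v$. As in (1), a vertex $v$ at depth $i$ then satisfies $|n_v-b^{-i}n|\le2$.

**Proposition 6** (compare [1, Theorem 14]). *Fix $k\ge1$ and let $n$ be sufficiently large. In every gluing of the balanced binary and ternary trees on $n$ vertices, more than $k$ edges leave each set $U$ with $n/4\le|U|\le3n/4$.*

*Proof.* For $b\in\{2,3\}$, the set $\{0,\pm1,\pm b^{-1},\pm b^{-2},\dots\}$ is compact. Hence so is the set $K_b$ of sums of $k+1$ of its elements, repetitions allowed. If at most $k$ edges leave $U$, then (2) has at most $k+1$ nonzero terms in each tree. So $|U|/n$ is within $2(k+1)/n$ of each of $K_2$ and $K_3$.

Suppose there are counterexamples for infinitely many $n$. A subsequence of the ratios $|U|/n$ then converges to a point $x\in K_2\cap K_3\cap[1/4,3/4]$. This $x$ is rational, and its reduced denominator is a power of both 2 and 3. So $x$ is an integer, which is impossible. ∎

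These gluings have maximum degree at most 7. Lemmas 2 and 4 with $m=\lceil n/4\rceil$ now show that their treewidth and clique-width tend to infinity with $n$, uniformly over all gluings. This recovers Theorems 1 and 11 of [1] for the trees used there.

## References

[1] B. Alecu, V. V. Lozin, D. A. Quiroz, R. Rabinovich, I. Razgon and V. Zamaraev, The treewidth and pathwidth of graph unions, *SIAM J. Discrete Math.* 38 (2024), 261–276. arXiv:2202.07752.

[2] H. Bergold, V. Iršič, R. Lauff, J. Orthaber, M. Scheucher and A. Wesolek, Subgraph-universal planar graphs for trees, arXiv:2409.01678.

[3] B. V. S. Bharadwaj and L. S. Chandran, Bounds on isoperimetric values of trees, *Discrete Math.* 309 (2009), 834–842. arXiv:math/0701587.

[4] V. Lozin, I. Razgon and V. Zamaraev, Well-quasi-ordering versus clique-width, *J. Combin. Theory Ser. B* 130 (2018), 1–18.

[5] N. Robertson and P. D. Seymour, Graph minors. II. Algorithmic aspects of tree-width, *J. Algorithms* 7 (1986), 309–322.
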